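\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\KK{\mathbb{K}}
\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cO{\mathcal{O}}
\newcommand\sE{\mathsf{E}}
\newcommand\sF{\mathsf{F}}
\newcommand\sP{\mathsf{P}}
\newcommand\sk{\mathsf{k}}
\newcommand\sm{\mathsf{m}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\fgl{\mathfrak{gl}}
\newcommand\dv{\mathrm{div}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
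\newtheorem{rem}[theo]{Remark}
\newtheorem{exa}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The structure of mirabolic quantum $\mathfrak{sl}_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mirabolic quantum $\fsl_n$ is obtained from $U_v(\fsl_n)$ by adjoining an idempotent, and its finite dimensional modules are known for generic $v$. We prove that it is isomorphic to the product of the matrix algebras of sizes $\binom n0,\dots,\binom nn$ over $U_v(\fsl_n)$. For the algebra given by generators and relations, this holds whenever $v^4\neq1$ and fails for $v^2=-1$. For the divided power form it holds for every $v$. This describes all modules, including category $\cO$ and the modules at roots of unity, in terms of $U_v(\fsl_n)$. We then decompose the mirabolic quantum Schur algebras in the same way over $\Z[v,v^{-1}]$, present their generic forms for all $n$, and prove mirabolic Schur-Weyl duality over any commutative ring.
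\end{abstract}

\subjclass[2020]{Primary 17B37; Secondary 20G43, 20C08}
\keywords{mirabolic quantum group, Morita equivalence, quantum Schur algebra, Schur-Weyl duality.}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Convolution of invariant functions on pairs of partial flags over a finite field produces the quantum Schur algebras, and from them $U_v(\fsl_n)$. This is the construction of Beilinson, Lusztig and MacPherson \cite{BLM}. Rosso \cite{R} added a vector to the two flags and obtained the mirabolic quantum Schur algebras $MS(n,d)$. For $n=2$ he extracted from them an algebra $MU_v(2)$, generated by $U_v(\fsl_2)$ and an idempotent $\ell$. His main theorem classifies its finite dimensional simple modules over $\C(v)$ and shows that all finite dimensional modules are semisimple.

Fan, Zhang and Ma \cite{FZM} found the relations for general $n$. Goyal and Rosso \cite{GR1} extended Rosso's theorem to all $n$, again over $\C(v)$. They constructed a coaction of $U_v(\fsl_n)$ and showed that the finite dimensional simple modules are the tensor products $L\otimes W_r$, where $L$ is a finite dimensional simple $U_v(\fsl_n)$-module and $W_r$, $0\le r\le n$, is a quantum exterior power of the vector representation. In \cite{GR2} they proved Rosso's conjecture on the generic Schur-Weyl correspondence. H.~Chen and J.~Chen \cite{CC} gave a presentation of the generic algebra $MS(2,d)$. Both \cite{R} and \cite{GR1} leave open the study of roots of unity and of category $\cO$.

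\subsection{}
In this paper we determine the algebra itself. Our main result, Theorem \ref{thm:main}, says that the Goyal-Rosso coaction induces an isomorphism
\begin{equation}\label{eq:intro1}
MU_v(\fsl_n)\;\cong\;\prod_{r=0}^n\Mat_{\binom nr}\bigl(U_v(\fsl_n)\bigr),
\end{equation}
and likewise for $\fgl_n$. The relations make sense over any commutative ring in which $v$ and $v-v^{-1}$ are units. Over such a ring, the map is an isomorphism if and only if $v+v^{-1}$ is also a unit. For the divided power form no hypothesis is needed (Theorem \ref{thm:div}). Thus \emph{every} module is, in a unique way, a sum $\bigoplus_rX_r\otimes W_r$ for arbitrary $U_v(\fsl_n)$-modules $X_r$. The classification and semisimplicity theorems of \cite{R,GR1} are the generic finite dimensional case, and our proof does not use them.

For the convolution algebras we prove (Theorem \ref{thm:schur}) that
\begin{equation}\label{eq:intro2}
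MS(n,d)\;\cong\;\prod_{r=0}^{\min(n,d)}\Mat_{\binom nr}\bigl(S(n,d-r)\bigr)\qquad\text{over }\Z[v,v^{-1}],
\end{equation}
where $S(n,m)$ is the quantum Schur algebra. The same theorem extends the presentation of \cite{CC} to all $n$. It follows that $MS(n,d)$ is quasi-hereditary over every field, and that mirabolic Schur-Weyl duality holds over every commutative ring.

The closest precedent for \eqref{eq:intro1} and \eqref{eq:intro2} concerns the mirabolic Hecke algebra. It was recently shown to be a product of matrix algebras over Hecke algebras, algebraically by Chen, Liu, Wan and Yu \cite{CLWY} and through the Fourier transform by Fan, Liu, Ma and Zhang \cite{FLMZ}. That decomposition reappears here as a corner of \eqref{eq:intro2}.

Section \ref{sec:conv} recalls the convolution algebras and gives generators for their integral forms. Section \ref{sec:mu}, whose proofs use no geometry, establishes \eqref{eq:intro1} by constructing matrix units from $\ell$. Section \ref{sec:reps} draws the consequences for representations. Sections \ref{sec:schur} and \ref{sec:sw} treat \eqref{eq:intro2} and Schur-Weyl duality.

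\subsection{}
We leave two questions open.
\begin{itemize}
\item For $v^2=-1$, the algebra given by generators and relations has the right hand side of \eqref{eq:intro1} as a proper quotient. We give generators of the kernel, but we do not classify the additional modules.
\item It would be interesting to express the canonical bases of \cite{FMZ} in terms of the decomposition \eqref{eq:intro2}.
\end{itemize}

\subsection*{Notation}
Throughout, $n\ge2$, $\cA=\Z[v,v^{-1}]$, $\KK=\mathbb{Q}(v)$ and $[m]=(v^m-v^{-m})/(v-v^{-1})\in\cA$. The letter $R$ denotes a commutative $\cA$-algebra. For $I\subseteq\{1,\dots,n\}$, we write $\varepsilon_I\in\{0,1\}^n$ for its indicator vector.

If $v-v^{-1}$ is invertible in $R$, then $U_R$ denotes the quantum group of $\fsl_n$ or $\fgl_n$ over $R$, defined by the usual relations, including the quantum Serre relations \cite{J}. Its generators are $e_i,f_i$ ($1\le i<n$) and the \emph{Cartan generators}. These are the $k_i^{\pm1}$ for $\fsl_n$, and the $K_a^{\pm1}$ ($1\le a\le n$), with $k_i=K_iK_{i+1}^{-1}$, for $\fgl_n$. The Cartan generators are grouplike, and the coproduct sends
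\[ e_i\mapsto1\otimes e_i+e_i\otimes k_i,\qquad f_i\mapsto k_i^{-1}\otimes f_i+f_i\otimes1.\]
We write $U^\dv_\cA\subset U_\KK$ for Lusztig's divided power form \cite{L}, which for $\fgl_n$ includes the quantum binomial coefficients in the $K_a$. It is a Hopf algebra over $\cA$. We set $U^\dv_R=R\otimes_\cA U^\dv_\cA$ for any $R$.

\section{Convolution on mirabolic partial flag varieties}\label{sec:conv}

\subsection{Orbits and the convolution product}
We recall the setting of \cite[\S2]{R}. Let $V=\F_q^d$ and let $\cF(n,d)$ be the set of flags $0=F_0\subseteq F_1\subseteq\dots\subseteq F_n=V$. We put $F_a=V$ for $a>n$. The \emph{type} $\mu(F)\in\N^n$ is given by $\mu_a(F)=\dim F_a/F_{a-1}$.

Let $\Theta_{n,d}$ be the set of $n\times n$ matrices over $\N$ whose entries sum to $d$. A \emph{decoration} of $A=(a_{ij})\in\Theta_{n,d}$ is an antichain $\Delta$ in $\{1,\dots,n\}^2$, for the product order, on which $a_{ij}>0$. The pairs $(A,\Delta)$ form a set $\Xi_{n,d}$, which indexes the $\GL(V)$-orbits on $\cF(n,d)\times\cF(n,d)\times V$ \cite{MWZ}. The triple $(F,F',u)$ lies in the orbit of $(A,\Delta)$ when $V$ has a basis $\{b_{ijk}\mid1\le k\le a_{ij}\}$ with
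\begin{equation}\label{eq:adapted}
F_i\cap F'_j=\langle b_{i'j'k}\mid i'\le i,\ j'\le j\rangle,\qquad u=\sum_{(i,j)\in\Delta}b_{ij1}.
\end{equation}
An antichain is determined by its set of rows and its set of columns. Subtracting $1$ from each decorated entry therefore gives
\begin{equation}\label{eq:count}
\#\Xi_{n,d}=\sum_{r=0}^{\min(n,d)}\binom nr^2\,\#\Theta_{n,d-r}.
\end{equation}

Invariant functions are multiplied by
\[(\alpha\beta)(F,F',u)=\sum_{H,\,u'}\alpha(F,H,u')\,\beta(H,F',u-u').\]
In the basis $T_{A,\Delta}$ of characteristic functions of orbits, the structure constants are integer polynomials in $q$ \cite{R,FZM}. Replacing $q$ by $v^2$ defines the \emph{mirabolic quantum Schur algebra} $MS_\cA(n,d)$. An identity holds in it as soon as it holds at $v=\sqrt q$ for all prime powers $q$. The $T_{A,\emptyset}$ span the quantum Schur algebra $S_\cA(n,d)$. A subscript $R$ indicates base change. The idempotent $1_\mu$ is the characteristic function of the triples $(F,F,0)$ with $\mu(F)=\mu$, and $1_\mu=0$ if $\mu\notin\N^n$.

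\subsection{Generators and some relations}
Put $K_a=\sum_\mu v^{\mu_a}1_\mu$. Define $e_i,f_i\in S_\cA(n,d)$ to vanish at $(F,F',u)$ unless $u=0$ and $F_j=F'_j$ for all $j\ne i$. In that case let
\begin{align*}
e_i(F,F',0)&=v^{-\mu_i(F')}&&\text{if $F'_i$ is a hyperplane in $F_i$},\\
f_i(F,F',0)&=v^{-\mu_{i+1}(F')}&&\text{if $F_i$ is a hyperplane in $F'_i$},
\end{align*}
and let them be zero otherwise. We use the following known facts.

\begin{theo}[\cite{BLM,Du,DG}]\label{thm:classical}
These elements define a surjection $\zeta_d:U_\KK(\fgl_n)\to S_\KK(n,d)$, and $\zeta_d(U_\cA^\dv)=S_\cA(n,d)$. The kernel of $\zeta_d$ is generated by
\begin{equation}\label{eq:DG}
K_1\cdots K_n-v^d,\qquad \prod_{j=0}^d(K_a-v^j)\quad(1\le a\le n).
\end{equation}
\end{theo}

For $1\le a\le n$, let $\theta_a\in MS_\cA(n,d)$ take the value $v^{-2\dim F_a}$ at the triples $(F,F,u)$ with $u\in F_a$, and $0$ elsewhere. Set $\ell=\theta_1$. The relations \eqref{eq:r1}--\eqref{eq:r3} below are from \cite{R,FZM}. We check them together with \eqref{eq:theta} by the Fourier transform, which is used for complete flags in \cite{FLMZ}.

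\begin{prop}\label{prop:rels}
In $MS_\cA(n,d)$ we have
\begin{gather}
\ell^2=\ell,\quad\ell\text{ commutes with the Cartan generators and with }e_i,f_i\ (i\ge2),\label{eq:r1}\\
\ell e_1\ell=\ell e_1,\qquad[2]\,e_1\ell e_1=v^{-1}e_1^2\ell+v\ell e_1^2,\label{eq:r2}\\
\ell f_1\ell=f_1\ell,\qquad[2]\,f_1\ell f_1=v^{-1}\ell f_1^2+vf_1^2\ell.\label{eq:r3}
\end{gather}
Moreover, for $1\le a<n$,
\begin{equation}\label{eq:theta}
\theta_{a+1}=\theta_a-vk_a\,\theta_af_a(1-\theta_a)e_a\theta_a.
\end{equation}
\end{prop}

\begin{proof}
Fix a nontrivial additive character $\psi$ of $\F_q$. For $\xi\in V^*$, sending $\alpha$ to the matrix with entries $\sum_u\psi(\xi(u))\alpha(F,F',u)$ is an algebra homomorphism, and these homomorphisms are jointly injective. The matrix of $\theta_a$ is diagonal, with entry $1$ at $F$ if $\xi(F_a)=0$ and $0$ otherwise. This gives \eqref{eq:r1} and the first relations in \eqref{eq:r2} and \eqref{eq:r3}.

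The second relation in \eqref{eq:r2} only involves entries $(F,F')$ such that $F'_1\subset F_1$ has codimension $2$ and the other subspaces agree. There are $q+1=v[2]$ intermediate subspaces. The functional $\xi$ vanishes on all of them if $\xi(F_1)=0$, on exactly one if $\xi(F'_1)=0\ne\xi(F_1)$, and on none otherwise. Up to a common power of $v$, both sides thus equal $v[2]^2$, $[2]$ and $0$ in these three cases. The transposed count gives \eqref{eq:r3}.

Finally, the $(F,F')$ entry of $\theta_af_a(1-\theta_a)e_a\theta_a$ is a sum over subspaces $H_a\subseteq F_{a+1}$ that contain $F_a$ and $F'_a$ as hyperplanes, with $\xi(F_a)=\xi(F'_a)=0\ne\xi(H_a)$. This forces $F=F'$. Let $\mu=\mu(F)$. There are $q^{\mu_{a+1}-1}$ choices of $H_a$ if $\xi(F_a)=0\ne\xi(F_{a+1})$, and none otherwise. Each contributes $v^{1-\mu_{a+1}-\mu_a}$. So the product equals $v^{-1}k_a^{-1}(\theta_a-\theta_{a+1})$.
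\end{proof}

Generation statements of the following kind are obtained from multiplication formulas in \cite{R,FZM,FMZ}. We give a direct proof of the integral version that we need, modeled on the triangularity argument of \cite{BLM}.

\begin{prop}\label{prop:gen}
The $\cA$-algebra $MS_\cA(n,d)$ is generated by $S_\cA(n,d)$ and $\ell$.
\end{prop}

\begin{proof}
Let $M'$ be the subalgebra they generate. It contains every $\theta_a$, by \eqref{eq:theta}. For $(A,\Delta)\in\Xi_{n,d}$, let $X_{A,\Delta}$ be the characteristic function of the triples $(F,F',u)$ such that $(F,F')$ has matrix $A$ and
\[u\in V_\Delta:=\sum_{(i,j)\in\Delta}F_i\cap F'_j.\]
By \eqref{eq:adapted}, $X_{A,\Delta}$ is the sum of the $T_{A,\Gamma}$ over the decorations $\Gamma$ contained in the lower order ideal generated by $\Delta$. Hence, for fixed $A$, the $X_{A,\Delta}$ and the $T_{A,\Delta}$ have the same $\cA$-span. The numbers $r_{ij}(A)=\dim F_i\cap F'_j$ determine $A$. We prove $X_{A,\Delta}\in M'$ by descending induction on $\sum r_{ij}(A)$.

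A \emph{chain} from $F$ to $F'$ is a sequence of flags $(G^s)_{|s|<n}$ with $G^{1-n}=F$ and $G^{n-1}=F'$, such that
\begin{equation}\label{eq:interlace}
G^s_a\subseteq G^t_a\subseteq G^s_{a+1}\qquad\text{for }1\le a\le n,\quad t=s\pm1,\quad|t|=|s|+1.
\end{equation}
Iterating these inclusions gives
\[G^s_a\subseteq H^s_a:=F_{a+\max(s,0)}\cap F'_{a+\max(-s,0)}.\]
The flags $H^s$ themselves form a chain, and $H^{i-j}_{\min(i,j)}=F_i\cap F'_j$.

Let $\mu^s$ be the type of $H^s$ when $(F,F')$ has matrix $A$. Let $C_s\in S_\cA(n,d)$ be the characteristic function of the pairs $(G^s,G^{s+1})$ of types $(\mu^s,\mu^{s+1})$ that satisfy \eqref{eq:interlace}. For each $s$ there is at most one $(i,j)\in\Delta$ with $i-j=s$. Put $D_s=\theta_{\min(i,j)}$ if there is one, and $D_s=1$ otherwise. Consider
\[Y=D_{1-n}C_{1-n}D_{2-n}\cdots C_{n-2}D_{n-1}\in M'.\]
The function $Y(F,F',\cdot)$ is the sum, over chains of types $(\mu^s)$ from $F$ to $F'$, of the uniform probability measure on $\sum_{(i,j)\in\Delta}G^{i-j}_{\min(i,j)}$. If such a chain exists, then $\dim F_i\cap F'_j\ge r_{ij}(A)$ for all $i,j$. If $(F,F')$ has matrix $A$, the only such chain is $(H^s)$. Therefore $Y-v^{-2\dim V_\Delta}X_{A,\Delta}$ is an $\cA$-combination of elements $T_{B,\Gamma}$ with $\sum r_{ij}(B)>\sum r_{ij}(A)$. These lie in $M'$ by induction.
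\end{proof}

\section{Mirabolic quantum $\fsl_n$}\label{sec:mu}

Everything in this section applies to both $\fsl_n$ and $\fgl_n$. Until \S\ref{subsec:div}, we assume that $v-v^{-1}$ is invertible in $R$.

\begin{defin}[\cite{R,FZM,GR1}]
The \emph{mirabolic quantum group} $MU_R$ is the $R$-algebra generated by $U_R$ and $\ell$, subject to \eqref{eq:r1}--\eqref{eq:r3}. We write $\iota:U_R\to MU_R$ for the natural map, and $\star$ for the anti-involution of $MU_R$ that exchanges $e_i$ with $f_i$ and fixes $\ell$ and the Cartan generators.
\end{defin}

\subsection{The map to matrices}
An idempotent $p$ of an algebra defines a $\Z$-grading. An element $w$ has \emph{$p$-degree} $1$ if $w=pw(1-p)$, $p$-degree $0$ if it commutes with $p$, and $p$-degree $-1$ if $w=(1-p)wp$. All other components are zero.

\begin{lem}\label{lem:block}
Let $p=1-\ell$ be an idempotent and $e$ an element of an $R$-algebra. Put $x=[p,e]$ and $e^\circ=e-x$. If $\ell ep=0$, then $x$ and $e^\circ$ have $p$-degrees $1$ and $0$. The relations \eqref{eq:r2} for $(\ell,e)$ are equivalent to
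\[\ell ep=0,\qquad e^\circ x=v^2xe^\circ.\]
\end{lem}

\begin{proof}
The relation $\ell e\ell=\ell e$ says that $\ell ep=0$. In that case $x=pe\ell$, and
\[\ell e^2=\ell(e^\circ)^2,\qquad e\ell e=\ell(e^\circ)^2+xe^\circ,\qquad e^2\ell=\ell(e^\circ)^2+e^\circ x+xe^\circ.\]
So $v^{-1}e^2\ell+v\ell e^2-[2]e\ell e=v^{-1}(e^\circ x-v^2xe^\circ)$.
\end{proof}

Let $W_r$ be the free $R$-module with basis $u_I$, indexed by the $r$-element subsets $I$ of $\{1,\dots,n\}$. Put
\[\cE_R=\prod_{r=0}^n\End_R(W_r),\]
with matrix units $\sm_{IJ}$, $|I|=|J|$. Write $I\xrightarrow{i}J$ if $i\in I$, $i+1\notin I$, and $J$ is obtained from $I$ by replacing $i$ with $i+1$. Define
\[\sP_a=\sum_{I\ni a}\sm_{II},\qquad\sE_i=\sum_{I\xrightarrow{i}J}\sm_{IJ},\qquad\sF_i=\sum_{I\xrightarrow{i}J}\sm_{JI}.\]
These generate $\cE_R$, because any two subsets of the same size are connected by arrows. For an idempotent $p$, we abbreviate $1+(v^m-1)p$ to $v^{mp}$. The quantum exterior powers are given by the homomorphism $\rho:U_R\to\cE_R$ with
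\[e_i\mapsto\sE_i,\qquad f_i\mapsto\sF_i,\qquad K_a\mapsto v^{\sP_a},\qquad k_i\mapsto\sk_i:=v^{\sP_i}v^{-\sP_{i+1}}.\]
Following \cite[\S2]{GR1}, define $\Phi:MU_R\to U_R\otimes\cE_R$ by
\begin{equation}\label{eq:Phi}
\Phi(\iota(h))=\sum h_{(1)}\otimes\rho(h_{(2)}),\qquad\Phi(\ell)=1\otimes(1-\sP_1).
\end{equation}
This is well defined over $R$. Indeed, \eqref{eq:r1} is clear. The two terms of $\Phi(e_1)=1\otimes\sE_1+e_1\otimes\sk_1$ have $(1\otimes\sP_1)$-degrees $1$ and $0$, and $\sk_1\sE_1=v^2\sE_1\sk_1$, so Lemma \ref{lem:block} gives \eqref{eq:r2}. The same lemma in the opposite algebra gives \eqref{eq:r3}, because $k_1^{-1}f_1=v^2f_1k_1^{-1}$.

\begin{theo}\label{thm:main}
The homomorphism
\[\Phi:MU_R\longrightarrow U_R\otimes\cE_R=\prod_{r=0}^n\Mat_{\binom nr}(U_R)\]
is surjective. It is an isomorphism if and only if $[2]$ is invertible in $R$.
\end{theo}

The proof takes up the next three subsections. The idea is to lift $1\otimes\cE_R$ to $MU_R$. Starting from $p_1=1-\ell$, define recursively, for $1\le i<n$,
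\begin{equation}\label{eq:def}
x_i=[p_i,e_i],\qquad y_i=[f_i,p_i],\qquad z_i=vk_iy_i,\qquad p_{i+1}=p_i-x_iz_i+z_ix_i,
\end{equation}
and put
\[\ell_a=1-p_a,\qquad e_i^\circ=e_i-x_i,\qquad f_i^\circ=f_i-y_i.\]
The following facts are immediate by induction.
\begin{itemize}
\item The element $p_a$ commutes with the Cartan generators, and with $e_j,f_j$ for $j>a$.
\item The elements $x_i,e_i^\circ$ have the weight of $e_i$, and $y_i,z_i,f_i^\circ$ have the weight of $f_i$.
\item We have $p_a^\star=p_a$, $x_i^\star=y_i$ and $(e_i^\circ)^\star=f_i^\circ$.
\end{itemize}
Using $[\sP_i,\sE_i]=\sE_i$, $[\sF_i,\sP_i]=\sF_i=v\sk_i\sF_i$ and $[\sE_i,\sF_i]=\sP_i-\sP_{i+1}$, we also get
\begin{equation}\label{eq:images}
\begin{gathered}
\Phi(p_a)=1\otimes\sP_a,\qquad\Phi(x_i)=1\otimes\sE_i,\qquad\Phi(z_i)=1\otimes\sF_i,\\
\Phi(y_i)=k_i^{-1}\otimes\sF_i,\qquad\Phi(e_i^\circ)=e_i\otimes\sk_i,\qquad\Phi(f_i^\circ)=f_i\otimes1.
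\end{gathered}
\end{equation}

\subsection{A sequence of idempotents}\label{subsec:idem}
In this subsection we assume that $[2]$ is invertible. Call an index $i<n$ \emph{good} if $p_i$ is an idempotent and
\[\ell_ie_ip_i=0,\qquad e_i^\circ x_i=v^2x_ie_i^\circ.\]
By Lemma \ref{lem:block}, the index $1$ is good. If $i$ is good, then $x_i$ has $p_i$-degree $1$ and $e_i^\circ$ has $p_i$-degree $0$. Applying $\star$, we see that $f_i^\circ$ has $p_i$-degree $0$ and that $y_i,z_i$ have $p_i$-degree $-1$.

\begin{lem}\label{lem:rank1}
Suppose that $i$ is good.
\begin{itemize}
\item[(a)] The element $p_{i+1}$ is an idempotent that commutes with $p_i$, and
\[x_iz_i=p_i\ell_{i+1},\qquad z_ix_i=\ell_ip_{i+1},\qquad x_iz_ix_i=x_i,\qquad z_ix_iz_i=z_i.\]
In particular $x_i$ and $z_i$ have $p_{i+1}$-degrees $-1$ and $1$.
\item[(b)] We have $e_i^\circ z_i=v^{-2}z_ie_i^\circ$, and $e_i^\circ$ commutes with $p_{i+1}$.
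\item[(c)] We have $(v-v^{-1})[e_i^\circ,f_i^\circ]=k_i-k_i^{-1}v^{2p_i}v^{-2p_{i+1}}$.
\item[(d)] Let $w$ have $p_i$-degree $0$ and $p_{i+1}$-degree $1$. If $wx_i=tx_iw$ for a unit $t\in R$, then $w=0$.
\end{itemize}
\end{lem}

\begin{proof}
Drop the index $i$. Put $c=[e^\circ,f^\circ]$ and $h=(k-k^{-1})/(v-v^{-1})$. The components of the relation $[e,f]=h$ of $p$-degrees $1$, $-1$ and $0$ are
\begin{equation}\label{eq:comp}
[x,f^\circ]=0,\qquad[e^\circ,y]=0,\qquad c=h-xy+yx.
\end{equation}
The first of these and $e^\circ x=v^2xe^\circ$ give $cx=v^2xc$. Since $x^2=0$, this reads $hx-xyx=v^2(xh+xyx)$. From $kx=v^2xk$ we get $hx-v^2xh=[2]xk^{-1}$. So $v[2]\,xyx=[2]\,xk^{-1}$, and therefore
\begin{equation}\label{eq:xyx}
xyx=v^{-1}xk^{-1}.
\end{equation}
Applying $\star$ gives $yxy=v^{-1}k^{-1}y$. As $z=vky=v^{-1}yk$, these identities say that $xzx=x$ and $zxz=z$. Thus $xz$ and $zx$ are idempotents in $p\,MU_R\,p$ and $(1-p)MU_R(1-p)$ respectively. Then $p_{i+1}=(p-xz)+zx$ is a sum of orthogonal idempotents, and (a) follows.

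The second identity in \eqref{eq:comp} gives $e^\circ z=v^{-2}ze^\circ$. So $e^\circ$ commutes with $xz$ and $zx$, which proves (b). For (c), substitute $xy=vk^{-1}xz$ and $yx=v^{-1}k^{-1}zx$ into the third identity:
\[(v-v^{-1})c=k-k^{-1}\bigl(1+(v^2-1)xz+(v^{-2}-1)zx\bigr).\]
By (a), the expression in parentheses is $v^{2p_i}v^{-2p_{i+1}}$.

In (d) we have $wx_i=p_{i+1}wx_i$ and $x_iw=\ell_{i+1}x_iw$, so both products vanish. Hence $wp_i=wp_i\ell_{i+1}=wx_iz_i=0$ and $\ell_iw=\ell_ip_{i+1}w=z_ix_iw=0$. Since $w$ commutes with $p_i$, it is zero.
\end{proof}

\begin{lem}\label{lem:rank2}
Suppose that $i\le n-2$ is good. Then $i+1$ is good, $p_{i+2}$ commutes with $e_i$ and $f_i$, and
\begin{align}
e_{i+1}^\circ z_i&=vz_ie_{i+1}^\circ,&e_{i+1}^\circ x_i&=v^{-1}x_ie_{i+1}^\circ,\label{eq:down}\\
e_i^\circ z_{i+1}&=vz_{i+1}e_i^\circ,&e_i^\circ x_{i+1}&=v^{-1}x_{i+1}e_i^\circ.\label{eq:up}
\end{align}
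\end{lem}

\begin{proof}
We write $1,2,3$ for $i,i+1,i+2$, and use Lemma \ref{lem:rank1}(a) freely.

\emph{Step 1: $\ell_2e_2p_2=0$, and \eqref{eq:down} holds.} The element $e_2$ commutes with $p_1$ and $f_1$, hence with $y_1$. So $e_2z_1=vz_1e_2$. It follows that
\begin{align*}
\ell_1\cdot\ell_2e_2p_2&=\ell_2e_2z_1x_1=v\ell_2z_1e_2x_1=0,\\
p_1\cdot\ell_2e_2p_2&=x_1z_1e_2p_2=v^{-1}x_1e_2z_1p_2=0.
\end{align*}
Thus $\ell_2e_2p_2=0$, and $e_2^\circ$ and $x_2$ have $p_2$-degrees $0$ and $1$. Both commute with $p_1$. The component of $p_2$-degree $1$ of $e_2z_1=vz_1e_2$ is $e_2^\circ z_1=vz_1e_2^\circ$. Multiply this by $x_1$ on the left and on the right. Since $e_2^\circ$ commutes with $z_1x_1$ and $x_1z_1$, we obtain $x_1e_2^\circ=ve_2^\circ x_1$.

\emph{Step 2: the index $2$ is good.} In the Serre relation $e_2^2e_1-[2]e_2e_1e_2+e_1e_2^2=0$, take the component of $p_1$-degree $1$, which replaces $e_1$ by $x_1$. Then take the component of $p_2$-degree $0$:
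\[(e_2^\circ x_2+x_2e_2^\circ)x_1-[2](e_2^\circ x_1x_2+x_2x_1e_2^\circ)+x_1(e_2^\circ x_2+x_2e_2^\circ)=0.\]
By \eqref{eq:down}, this is $wx_1-v^{-2}x_1w=0$ for $w=e_2^\circ x_2-v^2x_2e_2^\circ$. Lemma \ref{lem:rank1}(d) gives $w=0$.

\emph{Step 3: \eqref{eq:up} holds.} The element $e_1^\circ$ commutes with $f_2$ and $p_2$, hence with $y_2$. So $e_1^\circ z_2=vz_2e_1^\circ$. Next, in the relation $e_1^2e_2-[2]e_1e_2e_1+e_2e_1^2=0$, take the component of $p_1$-degree $1$ and $p_2$-degree $0$:
\[(e_1^\circ x_1+x_1e_1^\circ)x_2-[2](e_1^\circ x_2x_1+x_1x_2e_1^\circ)+x_2(e_1^\circ x_1+x_1e_1^\circ)=0.\]
Here $e_1^\circ x_1+x_1e_1^\circ=v[2]x_1e_1^\circ=v^{-1}[2]e_1^\circ x_1$. So the relation is $[2](vx_1w'-w'x_1)=0$ for $w'=e_1^\circ x_2-v^{-1}x_2e_1^\circ$. Cancelling $[2]$ and applying Lemma \ref{lem:rank1}(d) gives $w'=0$.

\emph{Step 4: $p_3$ commutes with $e_1$ and $f_1$.} By \eqref{eq:up}, $e_1^\circ$ commutes with $x_2z_2$ and $z_2x_2$, and so with $p_3$. The element $x_1$ commutes with $f_2$. Taking the component of $p_2$-degree $-1$, we see that it commutes with $f_2^\circ$. With \eqref{eq:down}, this gives $x_1[e_2^\circ,f_2^\circ]=v[e_2^\circ,f_2^\circ]x_1$. Also $x_1k_2=vk_2x_1$. Hence Lemma \ref{lem:rank1}(c), for the good index $2$, yields
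\[x_1k_2^{-1}v^{2p_2}v^{-2p_3}=vk_2^{-1}v^{2p_2}v^{-2p_3}x_1.\]
Now $x_1k_2^{-1}=v^{-1}k_2^{-1}x_1$ and $x_1v^{2p_2}=v^2v^{2p_2}x_1$. So $x_1$ commutes with $v^{-2p_3}$, and therefore with $p_3$, since $v^{-2}-1$ is a unit. Thus $p_3$ commutes with $e_1=e_1^\circ+x_1$. Applying $\star$ shows that it commutes with $f_1$.
\end{proof}

\begin{prop}\label{prop:global}
\begin{itemize}
\item[(a)] The $p_a$ are commuting idempotents, and $p_a$ commutes with $e_i,f_i,x_i,z_i$ whenever $a\ne i,i+1$.
\item[(b)] For $|i-j|\ge2$, each of $x_i,z_i,e_i^\circ$ commutes with $x_j$ and $z_j$.
\item[(c)] Each of $e_i^\circ,f_i^\circ$ commutes up to a power of $v$ with each of $p_a,x_j,z_j$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{lem:rank2}, every index is good. Recall that $p_{a+1}$ is a polynomial in $p_a,e_a,f_a,k_a$. Since $p_a$ commutes with $p_{a+1}$ and with $e_j,f_j,k_j$ for $j>a$, it commutes with all later $p_b$. Similarly, $e_i$ and $f_i$ commute with $p_{i+2}$ and with $e_j,f_j,k_j$ for $j\ge i+2$, and so with all $p_a$, $a\ge i+2$. The case $a<i$ was noted after \eqref{eq:def}. This proves (a).

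For $|i-j|\ge2$, the elements $p_i,e_i,f_i,k_i$ now commute with $p_j,e_j,f_j,k_j$, which gives (b). The assertion (c) for $e_i^\circ$ collects (a), (b) and Lemmas \ref{lem:rank1} and \ref{lem:rank2}. In particular, $e_i^\circ$ commutes up to a power of $v$ with $p_a,x_j,y_j,k_j$. Applying $\star$ gives the assertion for $f_i^\circ$.
\end{proof}

\subsection{Matrix units}

\begin{lem}\label{lem:units}
If $[2]$ is invertible, there is an algebra homomorphism $\sigma:\cE_R\to MU_R$ with $\sigma(\sP_a)=p_a$, $\sigma(\sE_i)=x_i$ and $\sigma(\sF_i)=z_i$.
\end{lem}

\begin{proof}
The elements $\pi_I=\prod_{a\in I}p_a\prod_{a\notin I}\ell_a$ are orthogonal idempotents with sum $1$. By Lemma \ref{lem:rank1}(a) and Proposition \ref{prop:global}(a), every arrow $I\xrightarrow{i}J$ satisfies
\begin{equation}\label{eq:arrows}
z_i\pi_I=\pi_Jz_i,\qquad x_i\pi_J=\pi_Ix_i,\qquad x_iz_i\pi_I=\pi_I,\qquad z_ix_i\pi_J=\pi_J.
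\end{equation}
Moreover $z_i=\sum z_i\pi_I$ and $x_i=\sum\pi_Ix_i$, where the sums run over the arrows $I\xrightarrow{i}J$.

Let $I_r=\{1,\dots,r\}$. Every other $r$-element subset $J$ is the target of an arrow. We define $z_J$ and $x_J$ by induction on $\sum_{a\in J}a$:
\[z_{I_r}=x_{I_r}=\pi_{I_r},\qquad z_J=z_iz_I,\quad x_J=x_Ix_i\quad\text{for }I\xrightarrow{i}J.\]
This does not depend on the choice of arrow. Indeed, if $I\xrightarrow{i}J$ and $I'\xrightarrow{j}J$ with $i\ne j$, then $|i-j|\ge2$, and there is a subset $I''$ with $I''\xrightarrow{j}I$ and $I''\xrightarrow{i}I'$. The two definitions agree by Proposition \ref{prop:global}(b).

From \eqref{eq:arrows} we get, by induction,
\[z_J=\pi_Jz_J\pi_{I_r},\qquad x_J=\pi_{I_r}x_J\pi_J,\qquad z_Jx_J=\pi_J,\qquad x_Jz_J=\pi_{I_r}.\]
So the elements $\sigma(\sm_{IJ}):=z_Ix_J$ multiply as matrix units, and $\sigma(\sm_{II})=\pi_I$. Finally, for $I\xrightarrow{i}J$ we have $z_i\pi_I=z_Jx_I$ and $\pi_Ix_i=z_Ix_J$. Summing over these arrows gives $\sigma(\sF_i)=z_i$ and $\sigma(\sE_i)=x_i$.
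\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Consider the $R$-linear map
\begin{equation}\label{eq:gamma}
\gamma:U_R\otimes\cE_R\to U_R\otimes\cE_R,\qquad h\otimes m\mapsto\Phi(\iota(h))(1\otimes m)=\sum h_{(1)}\otimes\rho(h_{(2)})m.
\end{equation}
It is bijective, with inverse $h\otimes m\mapsto\sum h_{(1)}\otimes\rho(S(h_{(2)}))m$, where $S$ is the antipode. This is the standard device from the theory of Hopf modules and smash products; see \cite{DT}. By \eqref{eq:images}, the image of $\Phi$ contains $1\otimes\cE_R$. It therefore contains the image of $\gamma$, so $\Phi$ is surjective.

\subsubsection*{Case 1: $[2]$ is invertible}
Let $B=\sigma(\cE_R)$, the subalgebra generated by the $p_a,x_j,z_j$. By Proposition \ref{prop:global}(c), $Be_i^\circ=e_i^\circ B$ and $Bf_i^\circ=f_i^\circ B$. Also $Bg=gB$ for each Cartan generator $g$. Since
\[e_i=e_i^\circ+x_i,\qquad f_i=f_i^\circ+v^{-1}k_i^{-1}z_i,\]
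we get $Be_i\subseteq e_iB+B$ and $Bf_i\subseteq f_iB+k_i^{-1}B$. As $\ell\in B$, the span $\iota(U_R)B$ is a right ideal containing $1$. Hence the map
\begin{equation}\label{eq:mult}
\tau:U_R\otimes\cE_R\to MU_R,\qquad h\otimes m\mapsto\iota(h)\sigma(m)
\end{equation}
is surjective. By \eqref{eq:images}, $\Phi(\sigma(m))=1\otimes m$, so $\Phi\circ\tau=\gamma$. It follows that $\tau$ is bijective, and then so is $\Phi$.

\subsubsection*{Case 2: $[2]$ is not invertible}
The ring $\bar R=R/[2]R$ is nonzero, and $v^2=-1$ in it. Let $Z$ be the free $\bar R$-module with basis $u_I$, $I\subseteq\{1,\dots,n-1\}$. Let $\ell$, the $K_a$ with $a<n$, and the $e_i,f_i$ with $i<n-1$ act by $1-\sP_1$, $v^{\sP_a}$ and $\sE_i,\sF_i$. Put $K_nu_I=v^{-|I|}u_I$. For $n-1\notin I$, put
\[e_{n-1}u_I=u_{I\cup\{n-1\}},\qquad f_{n-1}u_{I\cup\{n-1\}}=-[\,|I|\,]\,u_I,\]
and let $e_{n-1}$ and $f_{n-1}$ kill the remaining basis vectors.

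This is an $MU_R$-module. The relation for $[e_{n-1},f_{n-1}]$ holds because $[m+2]=-[m]$ in $\bar R$. Any product of $e_{n-1}$ with $f_{n-2}$, or of $f_{n-1}$ with $e_{n-2}$, is zero. The Serre relations and \eqref{eq:r2}, \eqref{eq:r3} hold because $[2]$, $e_i^2$, $f_i^2$, $\ell e_1$ and $f_1\ell$ all act by zero. The other relations are evident.

The computation that gave \eqref{eq:images} shows that $p_a$ acts on $Z$ by $\sP_a$ for $a<n$. So $x_{n-1}$ and $y_{n-1}$ act as $e_{n-1}$ and $f_{n-1}$. The element
\[x_{n-1}y_{n-1}x_{n-1}-v^{-1}x_{n-1}k_{n-1}^{-1}\]
therefore sends $u_\emptyset$ to $-v^{-1}u_{\{n-1\}}\ne0$. It lies in $\ker\Phi$ by \eqref{eq:images}, so $\Phi$ is not injective. \qed

\begin{rem}
The invertibility of $[2]$ was used only to obtain \eqref{eq:xyx} and the second identity in \eqref{eq:up}. Consider the ideal generated by the elements
\[x_iy_ix_i-v^{-1}x_ik_i^{-1}\quad(i<n),\qquad e_i^\circ x_{i+1}-v^{-1}x_{i+1}e_i^\circ\quad(i<n-1)\]
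and their images under $\star$. It lies in $\ker\Phi$ by \eqref{eq:images}, and the proof of Case 1 applies to the quotient by it. So this ideal equals $\ker\Phi$, whether or not $[2]$ is invertible.
\end{rem}

\subsection{Divided powers}\label{subsec:div}
Let $MU_\cA^\dv$ be the $\cA$-subalgebra of $MU_\KK$ generated by $U_\cA^\dv$ and $\ell$. For an arbitrary $R$, put $MU_R^\dv=R\otimes_\cA MU_\cA^\dv$.

\begin{theo}\label{thm:div}
For every commutative $\cA$-algebra $R$, the map $\Phi$ induces an isomorphism
\[MU_R^\dv\;\cong\;U_R^\dv\otimes\cE_R=\prod_{r=0}^n\Mat_{\binom nr}(U_R^\dv).\]
\end{theo}

\begin{proof}
It suffices to treat $R=\cA$. Since $U_\cA^\dv$ is a Hopf algebra and $\rho(U_\cA^\dv)\subseteq\cE_\cA$, the map $\Phi$ sends $MU_\cA^\dv$ into $U_\cA^\dv\otimes\cE_\cA$, and $\gamma$ restricts to a bijection of this lattice. The recursion \eqref{eq:def} involves no denominators, so $\Phi(MU_\cA^\dv)$ contains $1\otimes\cE_\cA$. By \eqref{eq:gamma}, it is the whole lattice. Injectivity is Theorem \ref{thm:main} over $\KK$.
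\end{proof}

\section{Representations of the mirabolic quantum group}\label{sec:reps}

In this section $(U,MU)$ is either $(U_R,MU_R)$ with $v^2-v^{-2}$ invertible in $R$, or $(U_R^\dv,MU_R^\dv)$ with $R$ arbitrary. If $X$ is a $U$-module, then $X\otimes W_r$ is an $MU$-module through $\Phi$. Here $U$ acts as on any tensor product, and $\ell$ acts on the second factor.

\begin{theo}\label{thm:morita}
The functor
\[(X_0,\dots,X_n)\longmapsto\bigoplus_{r=0}^nX_r\otimes W_r\]
is an equivalence from the product of $n+1$ copies of the category of all $U$-modules to the category of all $MU$-modules. Moreover:
\begin{itemize}
\item[(a)] The simple $MU$-modules are the $L\otimes W_r$, with $L$ a simple $U$-module and $0\le r\le n$. The isomorphism class of $L$ and the integer $r$ are uniquely determined.
\item[(b)] The center of $MU$ is isomorphic to $Z(U)^{n+1}$.
\item[(c)] The algebra $MU$ is a free left $U$-module of rank $\binom{2n}n$, with basis $\{z_Ix_J\}_{|I|=|J|}$.
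\end{itemize}
\end{theo}

\begin{proof}
The equivalence, (a) and (b) are the Morita theory of matrix algebras, applied to Theorems \ref{thm:main} and \ref{thm:div}. Part (c) is the bijectivity of the map $\tau=\Phi^{-1}\circ\gamma$ of \eqref{eq:mult}.
\end{proof}

By (c), any PBW basis of $U$ yields one of $MU$.

\begin{exa}
Over $\C(v)$, finite dimensional $U$-modules for $\fsl_n$ are semisimple \cite[Ch.~5]{J}, so we recover the classification and semisimplicity theorems of \cite{R,GR1}. For $n=2$ we have $MU\cong U\times\Mat_2(U)\times U$. Rosso's three families of simple modules are
\[L^\pm(m,1)=L^\pm(m)\otimes W_0,\quad L^\pm(m,01)\cong L^\pm(m-1)\otimes W_1,\quad L^\pm(m,0)=L^\pm(m)\otimes W_2.\]
The rank in (c) is $6$, which matches the six families in his PBW basis.
\end{exa}

\subsection{Category $\cO$}
Let $R$ be a field in which $v$ is not a root of unity. For either $U_R$ or $MU_R$, let $\cO$ be the category of finitely generated modules on which the Cartan generators are diagonalizable and the subalgebra generated by the $e_i$ acts locally finitely. Let $M(\lambda)$ be a Verma module for $U_R$, with simple quotient $L(\lambda)$.

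\begin{cor}
The equivalence of Theorem \ref{thm:morita} restricts to $\cO(U_R)^{n+1}\simeq\cO(MU_R)$. The module $M(\lambda)\otimes W_r$ has the same submodule lattice as $M(\lambda)$, and
\[[M(\lambda)\otimes W_r:L(\mu)\otimes W_s]=\delta_{rs}\,[M(\lambda):L(\mu)].\]
\end{cor}

\begin{proof}
Finite generation is preserved and reflected by a Morita equivalence. If $X$ satisfies the other two conditions, then so does $X\otimes W_r$, by \eqref{eq:Phi}. Conversely, $X\otimes u_{\{1,\dots,r\}}$ is stable under the Cartan generators and the $e_i$. They act on it as they do on $X$, up to nonzero scalars. The remaining assertions follow from the equivalence.
\end{proof}

\subsection{Roots of unity}
Theorem \ref{thm:morita} covers both the De Concini-Kac form and Lusztig's form. For example, take $\fsl_n$ and $R=\C$, and let $v$ be a root of unity of odd order $l\ge3$. By \cite{DK}, the simple $U_\C$-modules are finite dimensional, and their largest dimension is $l^{n(n-1)/2}$. Hence we obtain the following.

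\begin{cor}
In this situation all simple $MU_\C$-modules are finite dimensional, and their largest dimension is $\binom n{\lfloor n/2\rfloor}\,l^{n(n-1)/2}$. \qed
\end{cor}

\section{Algebra structure of $MS(n,d)$}\label{sec:schur}

From now on we work with $\fgl_n$ and assume $d\ge1$. By Theorem \ref{thm:classical} and Propositions \ref{prop:rels} and \ref{prop:gen}, there is a surjection $\zeta:MU_\KK\to MS_\KK(n,d)$ with $\zeta(MU_\cA^\dv)=MS_\cA(n,d)$.

\begin{theo}\label{thm:schur}
\begin{itemize}
\item[(a)] The kernel of $\zeta$ is generated by the elements \eqref{eq:DG} together with
\begin{equation}\label{eq:extra}
(1-\ell)(K_1-v)(K_1-v^2)\cdots(K_1-v^d).
\end{equation}
\item[(b)] For every commutative $\cA$-algebra $R$, the map $\Phi$ induces an isomorphism
\[\Psi:MS_R(n,d)\longrightarrow\prod_{r=0}^{\min(n,d)}S_R(n,d-r)\otimes\End_R(W_r).\]
It sends $1_\mu$ to $\sum_I1_{\mu-\varepsilon_I}\otimes\sm_{II}$.
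\end{itemize}
\end{theo}

For $n=2$, part (a) is the $\fgl_2$ form of the main theorem of \cite{CC}.

\begin{proof}
Let $\mathcal{J}\subseteq MU_\KK$ be the ideal generated by \eqref{eq:DG} and \eqref{eq:extra}. In $MS_\KK(n,d)$, the element $\prod_{j=1}^d(K_1-v^j)$ is supported on flags with $F_1=0$, where $\ell=1$. So $\mathcal{J}\subseteq\ker\zeta$. Consider the surjection
\[\zeta'=\bigl(\zeta_{d-r}\otimes\mathrm{id}\bigr)_r\circ\Phi:\ MU_\KK\longrightarrow\prod_{r=0}^{\min(n,d)}S_\KK(n,d-r)\otimes\End_\KK(W_r).\]
We claim that $\ker\zeta'\subseteq\mathcal{J}$.

By Theorem \ref{thm:main}, $\Phi(\mathcal{J})=\prod_r\mathcal{J}_r\otimes\End_\KK(W_r)$ for some ideals $\mathcal{J}_r\subseteq U_\KK$. The matrix $\Phi(K_a)$ is diagonal, with entry $vK_a$ at $I$ if $a\in I$, and $K_a$ otherwise. Hence \eqref{eq:DG} shows that the left module $U_\KK/\mathcal{J}_r$ is a sum of finitely many weight spaces, whose weights $\mu\in\Z^n$ satisfy $\sum_a\mu_a=d-r$.

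These weights also satisfy $\mu_1\ge0$. For $r=0$ this follows from \eqref{eq:DG}. For $r\ge1$, take the diagonal entry of \eqref{eq:extra} at a subset containing $1$, which gives $\prod_{j=1}^d(vK_1-v^j)\in\mathcal{J}_r$. Since there are finitely many weights, the $e_i$ and $f_i$ act nilpotently. So the set of weights is stable under permutations \cite[Ch.~5]{J}, and all weights lie in $\N^n$. If $r>d$, there are no such weights and $\mathcal{J}_r=U_\KK$. If $r\le d$, then $\mathcal{J}_r$ contains the elements \eqref{eq:DG} for $d-r$, so it contains $\ker\zeta_{d-r}$. This proves the claim.

We now have $\ker\zeta'\subseteq\mathcal{J}\subseteq\ker\zeta$. The outer ideals have the same finite codimension by \eqref{eq:count}, so all three are equal. This proves (a) and defines the isomorphism $\Psi$ over $\KK$ by $\Psi\circ\zeta=\zeta'$. By Theorems \ref{thm:div} and \ref{thm:classical},
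\[\Psi(MS_\cA(n,d))=\zeta'(MU_\cA^\dv)=\prod_rS_\cA(n,d-r)\otimes\End_\cA(W_r).\]
Base change gives (b). The formula for $\Psi(1_\mu)$ follows by taking joint eigenprojections of the $K_a$ over $\KK$.
\end{proof}

\begin{cor}\label{cor:qh}
Let $R$ be a field. Then $MS_R(n,d)$ is quasi-hereditary. Its simple modules are the $L(\lambda)\otimes W_r$, where $0\le r\le\min(n,d)$, $\lambda$ is a partition of $d-r$ with at most $n$ parts, and $L(\lambda)$ is the corresponding simple $S_R(n,d-r)$-module. Its decomposition matrix is the direct sum of those of the $S_R(n,d-r)$. It is semisimple if and only if $[1][2]\cdots[d]\ne0$ in $R$.
\end{cor}

\begin{proof}
The first three assertions follow from Theorem \ref{thm:schur} and the corresponding facts for quantum Schur algebras \cite[Ch.~4]{M}. If $[1]\cdots[d]\ne0$, the Hecke algebras of the symmetric groups on at most $d$ letters are semisimple \cite[Ch.~3]{M}. So are the algebras $S_R(n,d-r)$, which are endomorphism algebras of modules over them.

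Otherwise, let $l$ be the least positive integer with $[l]=0$. Then $2\le l\le d$, and $[t]=0$ exactly when $l\mid t$. We can choose $m\in\{d,d-1\}$ with $m\ge l$ and $l\nmid m+1$. Let $j\in\{1,\dots,l-1\}$ be the residue of $m+1$ modulo $l$. Then $[m][m-1]\cdots[m-j+1]/([1]\cdots[j])$ vanishes in $R$.

In $S=S_R(n,m)$, take $\mu=(m,0,\dots,0)$ and $\nu=(m-j,j,0,\dots,0)$. There is only one flag of type $\mu$, so $1_\nu S1_\mu$ and $1_\mu S1_\nu$ are spanned by constant functions $g$ and $g'$. The product $g'g$ counts the flags of type $\nu$. It is thus a multiple of the Gaussian binomial coefficient above, and so it is zero. Hence $gSg=0$ with $g\ne0$, and $S$ is not semisimple. By Theorem \ref{thm:schur}, neither is $MS_R(n,d)$.
\end{proof}

\section{Mirabolic Schur-Weyl duality}\label{sec:sw}

Replacing both flags in Section \ref{sec:conv} by complete flags gives the mirabolic Hecke algebra $MH_R(d)$. Replacing only the second gives the mirabolic tensor space $MT_R(n,d)$, an $(MS_R(n,d),MH_R(d))$-bimodule \cite[\S6]{R}. Without the vector we get the Hecke algebra $H_R(d)$ and the usual quantum tensor space $T_R(n,d)$ \cite{GL}. For every $R$ and $m$,
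\begin{equation}\label{eq:DPS}
\begin{aligned}
S_R(n,m)&\longrightarrow\End_{H_R(m)}T_R(n,m)&&\text{is bijective \cite{DJ},}\\
H_R(m)^{\mathrm{op}}&\longrightarrow\End_{S_R(n,m)}T_R(n,m)&&\text{is surjective \cite[\S6]{DPS}.}
\end{aligned}
\end{equation}

\begin{theo}\label{thm:sw}
Let $R$ be any commutative $\cA$-algebra. There are isomorphisms
\begin{align}
MH_R(d)&\cong\prod_{r=0}^d\Mat_{\binom dr}\bigl(H_R(d-r)\bigr),\label{eq:MH}\\
MT_R(n,d)&\cong\bigoplus_{r=0}^{\min(n,d)}\Mat_{\binom nr\times\binom dr}\bigl(T_R(n,d-r)\bigr),\label{eq:MT}
\end{align}
which, together with $\Psi$, turn the two actions on $MT_R(n,d)$ into matrix multiplication. Consequently,
\begin{align*}
MS_R(n,d)&\longrightarrow\End_{MH_R(d)}MT_R(n,d)&&\text{is bijective,}\\
MH_R(d)^{\mathrm{op}}&\longrightarrow\End_{MS_R(n,d)}MT_R(n,d)&&\text{is surjective.}
\end{align*}
\end{theo}

\begin{proof}
Choose $N\ge\max(n,d)$. Let $\omega_m=(1^m,0^{N-m})$. In each algebra with $N$-step flags, let $\epsilon$ be the sum of the $1_\mu$ with $\mu_a=0$ for all $a>n$. Writing $M=MS_R(N,d)$, the definitions give
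\[MS_R(n,d)=\epsilon M\epsilon,\qquad MT_R(n,d)=\epsilon M1_{\omega_d},\qquad MH_R(d)=1_{\omega_d}M1_{\omega_d}.\]
The analogous identities hold without the vector. By Theorem \ref{thm:schur} for $N$,
\[\Psi(\epsilon)=\sum_{I\subseteq\{1,\dots,n\}}\epsilon\otimes\sm_{II},\qquad\Psi(1_{\omega_d})=\sum_{J\subseteq\{1,\dots,d\}}1_{\omega_d-\varepsilon_J}\otimes\sm_{JJ},\]
where terms with $|I|>d$ are omitted. The restriction of $\Psi$ to $\epsilon M\epsilon$ is the isomorphism $\Psi$ for $n$, since over $\KK$ the two agree on the generators.

For $|J|=r$, deleting repeated subspaces identifies the flags of type $\omega_d-\varepsilon_J$ with the complete flags in $\F_q^{d-r}$, that is, with the flags of type $\omega_{d-r}$. The graphs of this bijection and of its inverse give elements $g_J,g'_J\in S_R(N,d-r)$ with $g_Jg'_J=1_{\omega_d-\varepsilon_J}$ and $g'_Jg_J=1_{\omega_{d-r}}$. The maps $h\mapsto g'_Jhg_{J'}$ and $t\mapsto tg_J$ then identify
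\begin{align*}
1_{\omega_d-\varepsilon_J}\,S_R(N,d-r)\,1_{\omega_d-\varepsilon_{J'}}&\quad\text{with}\quad H_R(d-r),\\
\epsilon\,S_R(N,d-r)\,1_{\omega_d-\varepsilon_J}&\quad\text{with}\quad T_R(n,d-r),
\end{align*}
compatibly with all products. This gives \eqref{eq:MH} and \eqref{eq:MT}.

The two commutants of \eqref{eq:MT} are therefore the products, over $0\le r\le\min(n,d)$, of
\[\Mat_{\binom nr}\bigl(\End_{H_R(d-r)}T_R(n,d-r)\bigr)\quad\text{and of}\quad\Mat_{\binom dr}\bigl(\End_{S_R(n,d-r)}T_R(n,d-r)\bigr).\]
The last two assertions now follow from \eqref{eq:DPS}.
\end{proof}

\begin{rem}
A decomposition of the form \eqref{eq:MH} was obtained earlier in \cite[Theorem~3.14]{CLWY} and \cite[Theorem~2.3.2]{FLMZ}. Over $\C(v)$, the double centralizer property is due to \cite{R,FZM}, and the correspondence between simple modules is determined in \cite{GR2}. What Theorem \ref{thm:sw} adds is the integral structure of the bimodule, and with it the duality in every characteristic and at every root of unity.
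\end{rem}

\end{document}
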